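\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RankSample}{\textsc{Rank-Sample}}

\title{Sparsification for Directed Densest Subgraph without Peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mitrovi\'c and Pan (2026) proved that an $n$-vertex directed graph can be reduced to
$\tO(n/\eps^2)$ edges from which a $(1-\eps)$-approximate directed densest subgraph (DDS)
can be recovered. We give a simpler proof. Sort the vertices by degree, and let the $i$th
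vertex draw $\tO(n/(i\eps^2))$ of its edges at random. The analysis is a one-line degree
bound followed by Hoeffding's inequality and a union bound. The sampler does no peeling
and guesses neither the density nor the shape of the optimum. All their applications follow:
\begin{itemize}
\item A single-pass semi-streaming algorithm. Its memory is $\tO(n/\eps^2)$ instead of
$\tO(n/\eps^3)$, which answers a question left open in their paper.
\item An $O(1)$-round MPC algorithm with near-linear memory per machine.
\item A sublinear-time algorithm with $\tO(n)$ time, space and queries for fixed $\eps$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}
The \emph{directed densest subgraph} (DDS) problem of Kannan and Vinay~\cite{KV99} asks
for vertex sets $S,T$ of a directed graph that maximize
$\rho(S,T)=|E(S,T)|/\sqrt{|S||T|}$, where $E(S,T)$ consists of the edges with tail in $S$
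and head in $T$. We write $\rho^*$ for the maximum. Three lines of work bear on solving
this problem with little memory.

\paragraph{LP-based approaches.}
Charikar~\cite{Cha00} solved DDS exactly, using one linear program for each value of
$z=\sqrt{|S|/|T|}$. Near-linear-time approximation schemes are known~\cite{BGM14,CQT22}
when the whole graph can be stored.

\paragraph{Peeling-based approaches.}
Repeated deletion of low-degree vertices gives a $1/2$-approximation~\cite{Cha00}.
Bahmani, Kumar and Vassilvitskii~\cite{BKV12} batched the deletions and obtained a
$(1/2-\eps)$-approximation in logarithmically many passes over a stream.

\paragraph{Sampling-based approaches.}
Esfandiari, Hajiaghayi and Woodruff~\cite{EHW16} showed that $\tO(n^{1.5}/\eps^2)$ uniformly
random edges suffice for a $(1-\eps)$-approximation. The exponent cannot be lowered for
uniform samples, because the optimum may be a star that holds few of the edges~\cite{MP24}.

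Mitrovi\'c and Pan~\cite{MP26} reached $\tO(n/\eps^2)$ edges by combining sampling with
peeling. For each guess $(D,z)$ of the optimal density and shape, they peel one side of the
graph once. They then either stop with a dense pair or sample the remaining edges uniformly.
A degree bound for optimal pairs shows that the optimum survives the peeling, and an
acceptance condition depending on $(D,z)$ excludes pairs that only look dense in the sample.
Their single-pass algorithm needs a further truncation argument, which costs a factor $1/\eps$.

\subsection{Our results}
We prove their sparsification theorem with a different sampler, which needs none of these
steps. Our samples carry weights, whereas theirs are uniform. The bounds below are stated
after rescaling $\eps$ by a constant.

\begin{framed}
\begin{result}[Sparsification, Theorem~\ref{thm:main} and Lemma~\ref{lem:recover}]
Given only the degrees, one can sample $\tO(n/\eps^2)$ edges that, with high probability,
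determine the density of every pair $(S,T)$ up to $\pm\eps\rho^*$. A $(1-\eps)$-approximate
DDS can be computed from these edges.
\end{result}
\end{framed}

The exact size is $O(n\log^2 n/\eps^2)$. In~\cite[Lemma 3.6 and Theorem 3.7]{MP26}, each of
the $O(\log^2 n/\eps^2)$ guesses has its own sample of $O(n\log n/\eps^2)$ edges, so our total
is smaller. For completeness, Theorem~\ref{thm:sharp} also attains $O(n\log n/\eps^2)$, their
bound for one correct guess, and does so without a guess. No other result depends on that
refinement.

\subsubsection*{Applications}
\begin{framed}
\begin{result}[Semi-streaming, MPC and sublinear time]
With high probability, a $(1-\eps)$-approximate DDS can be found in one pass with
$\tO(n/\eps^2)$ memory. For fixed $\eps$, it can also be found in $O(1)$ MPC rounds with
$\tO(n)$ memory per machine, or with $\tO(n)$ time, space and incidence-list queries.
\end{result}
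\end{framed}

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Setting & \cite{MP26} & This paper\\
\hline
Streaming, two passes & $\tO(n/\eps^2)$ memory & subsumed by the next row\\
Streaming, one pass & $\tO(n/\eps^3)$ memory & $\tO(n/\eps^2)$ (Theorem~\ref{thm:stream})\\
Near-linear MPC & $O(1)$ rounds & the same (Theorem~\ref{thm:mpc})\\
Sublinear time & $\tO(n)$ time and queries & the same (Theorem~\ref{thm:sub})\\
\hline
\end{tabular}
\end{center}

\subsection{Related work}
\paragraph{Densest subgraph.}
The closest work is~\cite{MP26}. The count in Lemma~\ref{lem:degree} appears there for a
single threshold, in the proof of their Lemma 3.5. We use it at all ranks simultaneously.
Counts of this kind also underlie the comparison of $\rho^*$ with the top singular value
in~\cite{KV99}. To optimize over a sample we use Charikar's reduction to a vertex-weighted
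problem~\cite{Cha00} (see also~\cite{SW20}) and the blocking-flow method of Chekuri, Quanrud
and Torres~\cite{CQT22}.

\paragraph{Matrix sampling.}
Our budgets were suggested by the entrywise sampling schemes of Achlioptas, Karnin and
Liberty~\cite{AKL13} and of Braverman, Krauthgamer, Krishnan and Sapir~\cite{BKKS21}. On an
adjacency matrix, one component of their distributions favors a row in proportion to its
squared degree. The second paper also studies drawing a fixed number of entries from each row.
Both use the matrix Bernstein inequality and state their bounds in terms of numerical sparsity
and stable rank, whose product can be of order $n^2$. Combining their analysis with
Lemma~\ref{lem:degree} would give another route to $\tO(n/\eps^2)$ edges, but a scalar
inequality is enough. Theorem~\ref{thm:sharp} is modeled on the norm bound of Bandeira and van
Handel~\cite{BvH16}, in which the logarithm multiplies the largest entry and not the variance.
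Our proof does not use that bound.

\paragraph{Related problems.}
Singular-value sparsifiers of directed graphs~\cite{APPSV23,Ana26} also have near-linear size.
Their error is normalized by degrees, whereas DDS requires normalization by the sizes of $S$
and $T$.

\subsection{An outline of our approach}
The $i$th largest in-degree is at most $\rho^*\sqrt{n/i}$. Suppose that the vertex of rank $i$
draws $Kn/i$ of its incoming edges. It can then estimate how many of its in-neighbors lie in
any set $S$, with standard deviation at most $\rho^*/\sqrt K$. This bound is the same for
every rank, and the total number of draws is only $O(Kn\log n)$.

The errors of the vertices of $T$ are independent, so the estimate of $|E(S,T)|$ has a
Gaussian tail at scale $\rho^*\sqrt{|T|/K}$. If $|S|\ge|T|$, the union bound costs a factor
$\sqrt{|S|\log n}$. For $K=\Theta(\log n/\eps^2)$ the error is therefore
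$\eps\rho^*\sqrt{|S||T|}$, as required. Pairs with $|S|\le|T|$ are handled by reversing the
edges. Section~\ref{sec:sparse} gives the details, and
Sections~\ref{sec:stream}--\ref{sec:sub} implement the sampler in the three models.

\subsection{Open problems}
We do not know whether the single-pass memory can be lowered from $O(n\log^3 n/\eps^2)$ words
to the $O(n\log n/\eps^2)$ of Theorem~\ref{thm:sharp}. Our streaming algorithm also does not
handle edge deletions.

\section{Preliminaries}
\subsection{Definitions}
\paragraph{Notation.}
The input $G=(V,E)$ has $n\ge2$ vertices and $m\ge1$ edges, with no parallel edges. We fix
$\eps\in(0,1/6)$ and put
\[
L=\ln(2n),\qquad K=3L/\eps^2 .
\]
For a pair $(S,T)$ we abbreviate $s=|S|$ and $t=|T|$. Given edge weights $w$, we write $w(S,T)$
for the total weight of $E(S,T)$. The \emph{reverse} of $G$ has every edge turned around, and
it has the same $\rho^*$. The \emph{bipartite representation} of $G$ has a left and a right
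copy of $V$, and each edge joins the left copy of its tail to the right copy of its head.
``With high probability'' (whp) means with probability at least $1-(2n)^{-6}$. The notation
$\tO$ hides factors polylogarithmic in $n/\eps$.

\paragraph{Models.}
A \emph{streaming} algorithm reads the edges in an arbitrary order fixed in advance. In
\emph{MPC}, the edges are spread over machines that communicate in rounds, and the memory of a
machine bounds what it sends and receives in one round. A \emph{sublinear-time} algorithm may
query the in-degree or out-degree of a vertex, and its $r$th in-neighbor or out-neighbor.

\subsection{Folklore lemmas}
\begin{lemma}\label{lem:degree}
If $i\ge1$ vertices have in-degree at least $d$, then $d\le\rho^*\sqrt{n/i}$. The same holds
for out-degrees.
\end{lemma}
\begin{proof}
For a set $T$ of $i$ such vertices, $id\le|E(V,T)|\le\rho^*\sqrt{ni}$. For out-degrees,
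reverse $G$.
\end{proof}

\begin{lemma}[Hoeffding's inequality~\cite{Hoe63}]\label{lem:hoeffding}
If $X$ is a sum of independent random variables $X_j\in[0,c_j]$, then
$\Pr[|X-\E X|\ge\lambda]\le2\exp(-2\lambda^2/\sum_jc_j^2)$ for every $\lambda>0$.
\end{lemma}

\section{Sparsification framework for directed DS}\label{sec:sparse}
\subsection{Sampling by degree rank}\label{sec:rank}
Partition the edges entering each vertex into \emph{blocks}. From each block $B$ make
$k_B\ge1$ uniform draws with repetition, all independent. Each draw adds $|B|/k_B$ to the
weight of the drawn edge, which starts at $0$. We call the resulting weights $w$ a
\emph{block sample}. It is \emph{accurate} if
\begin{equation}\label{eq:accurate}
\bigl|w(S,T)-|E(S,T)|\bigr|\le\eps\rho^*\sqrt{t(s+t)}\qquad\text{for all }S,T\subseteq V.
\end{equation}
Algorithm~\ref{alg:rank} uses one block per vertex. Several blocks are needed only in streaming.

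\begin{algorithm}[H]
\caption{(\RankSample) Samples incoming edges according to degree rank}\label{alg:rank}
\begin{algorithmic}[1]
\State Order the vertices $v_1,\dots,v_n$ so that their in-degrees satisfy $d_1\ge\dots\ge d_n$
\For{each $i$ with $d_i>0$}
\State Draw $k_i=\lceil Kn/i\rceil$ uniformly random edges entering $v_i$, each with weight $d_i/k_i$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Accuracy]\label{lem:block}
Suppose that at every vertex the blocks satisfy $\sum_B|B|^2/k_B\le(\rho^*)^2/K$. Then the
block sample is accurate with probability at least $1-(2n)^{-8}$.
\end{lemma}
\begin{proof}
Fix nonempty $S,T$. The weight $w(S,T)$ has mean $|E(S,T)|$. It is a sum of independent terms,
one for each draw at a vertex of $T$, and a draw from $B$ contributes $0$ or $|B|/k_B$. The
squares of these ranges sum to at most $t(\rho^*)^2/K$. By Lemma~\ref{lem:hoeffding}, the pair
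violates~\eqref{eq:accurate} with probability at most
\[
2\exp\bigl(-2\eps^2K(s+t)\bigr)=2(2n)^{-6(s+t)}.
\]
At most $(2n)^r$ pairs have $s+t=r$, and $\sum_{r\ge2}2(2n)^{-5r}\le(2n)^{-8}$.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Run \RankSample{} on $G$ and on its reverse. This draws $O(n\log^2n/\eps^2)$ edges, and whp
both samples are accurate. In that event they determine every density $\rho(S,T)$ up to
$\pm2\eps\rho^*$.
\end{theorem}
\begin{proof}
Each run makes at most $n+Kn(1+\ln n)$ draws. Lemma~\ref{lem:degree} gives
$d_i^2/k_i\le(\rho^*)^2/K$, so Lemma~\ref{lem:block} applies. If $s\ge t$,
dividing~\eqref{eq:accurate} by $\sqrt{st}$ shows that $w(S,T)/\sqrt{st}$ is within
$\sqrt2\,\eps\rho^*$ of $\rho(S,T)$. If $s<t$, use the pair $(T,S)$ in the reverse graph.
\end{proof}

In particular, the pair with the largest estimated density is a $(1-4\eps)$-approximate DDS.
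This completes the proof of the sparsification theorem.

\subsection{Recovering a dense pair efficiently}
A good pair can be found by running the usual reduction of~\cite{Cha00} on the samples.

\begin{lemma}\label{lem:recover}
Given accurate samples of $G$ and of its reverse, with $M$ edges in total and nonzero weights
in $[(n/\eps)^{-O(1)},n]$, a pair of density at least $(1-6\eps)\rho^*$ can be found in
$\tO(M/\eps^3)$ time and $O(M+n)$ space.
\end{lemma}
\begin{proof}
For $z\ge1$ let $c_z=(s/z+tz)/2$, and call $w(S,T)/c_z$ the \emph{score} of $(S,T)$.
Maximizing the score is a densest subgraph problem in the bipartite representation, where left
vertices cost $1/(2z)$ and right vertices cost $z/2$. Solve it within a factor $1-\eps$
(Lemma~\ref{lem:solver}) for both samples and for each power $z$ of $1+\eps$ in $[1,\sqrt n]$.
Output the pair with the highest score, swapping its sides if it comes from the reverse graph.

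Since $4c_z^2\ge2st+t^2z^2\ge t(s+t)$, accuracy puts every score within $2\eps\rho^*$ of
$|E(S,T)|/c_z$. As $c_z\ge\sqrt{st}$, the density of a pair is at least its score minus
$2\eps\rho^*$.

In $G$ or in its reverse, some optimal pair has $s\ge t$. For this pair, one of our values of
$z$ has $r=\sqrt{s/t}/z\in[1,1+\eps]$, and then $c_z=\frac12(r+1/r)\sqrt{st}\le(1+\eps)\sqrt{st}$.
Its score is thus at least $(1-3\eps)\rho^*$. The output has score at least $(1-4\eps)\rho^*$,
and hence density at least $(1-6\eps)\rho^*$.
\end{proof}

\subsection{Saving a logarithmic factor}
This subsection is needed only to match the size that~\cite{MP26} obtain when the optimal
density and shape are given. The saving comes from avoiding the union bound over the larger
of the two sets.

Work in the bipartite representation, and rank each side by decreasing degree $d(\cdot)$. For
a vertex $x$ of rank $i$ put $k(x)=(n/i+L\sqrt{n/i})/\eps^2$. Keep each edge $f$ independently
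with probability $p_f=\min\{1,\max_{x\in f}k(x)/d(x)\}$, and give it weight $w(f)=1/p_f$ if it
is kept.

\begin{theorem}\label{thm:sharp}
Whp, at most $24nL/\eps^2$ edges are kept and
$\bigl|w(S,T)-|E(S,T)|\bigr|\le13\eps\rho^*\sqrt{st}$ for all $S,T$. A densest pair of this
weighted graph is then a $(1-26\eps)$-approximate DDS of $G$.
\end{theorem}
\begin{proof}
The number $X$ of kept edges has mean at most $\sum_xk(x)\le\mu:=8nL/\eps^2$. Hence
$\E\,2^X\le e^\mu$ and $\Pr[X\ge3\mu]\le(e/8)^\mu\le(2n)^{-8}$.

Let $Y_f=w(f)-1$ and $q_f=\E Y_f^2$. Both vanish if $p_f=1$. Otherwise $|Y_f|$ and $q_f$ are
at most $1/p_f\le d(x)/k(x)$ for each endpoint $x$. For $\theta=\pm L/(\eps\rho^*)$,
Lemma~\ref{lem:degree} therefore gives
\begin{equation}\label{eq:moments}
|\theta Y_f|\le\eps,\qquad \theta^2q_f\le L/\rho^*,\qquad \theta^2\sum_{f\ni x}q_f\le L^2 .
\end{equation}
Fix $\theta$, a nonempty set $T$ and a size $s\ge t$. Put $a=L\sqrt{t/s}$, and for each left
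vertex $u$ let
\[
W_u=\sum_{f\in E(\{u\},T)}(\theta Y_f-\theta^2q_f).
\]
The $W_u$ are independent. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have
$\E e^{\theta Y_f}\le e^{\theta^2q_f}$, and so $\E e^{W_u}\le1$. Also
$-\sum_u\E W_u\le L^2t$ by~\eqref{eq:moments}.

The function $g(y)=e^y-1-y$ is nonnegative, and for $y\ge0$ it satisfies
\[
g(a+y)=g(a)+g(y)+(e^a-1)(e^y-1)\ge a(e^y-1).
\]
Thus $e^{(y-a)_+}\le1+g(y)/a$ for every real $y$, where $y_+=\max\{y,0\}$. It follows that
$\E e^{(W_u-a)_+}\le1-\E W_u/a\le\exp(-\E W_u/a)$. Multiplying over $u$,
\[
\E\exp\Bigl(\sum_u(W_u-a)_+\Bigr)\le\exp(L^2t/a)=\exp(L\sqrt{st}).
\]
By Markov's inequality, $\sum_u(W_u-a)_+\le L\sqrt{st}+10Lt\le11L\sqrt{st}$ except with
probability $(2n)^{-10t}$. When this holds, \emph{every} set $S$ of size $s$ satisfies
\[
\theta\bigl(w(S,T)-|E(S,T)|\bigr)=\sum_{u\in S}W_u+\sum_{f\in E(S,T)}\theta^2q_f
\le as+11L\sqrt{st}+\frac{L}{\rho^*}|E(S,T)|\le13L\sqrt{st}.
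\]
The two signs of $\theta$ give the claimed bound for $s\ge t$, and the case $s\le t$ is
symmetric. Summing over the side, the sign, $s$ and $T$, the failure probability is at most
$4n\sum_{t\ge1}n^t(2n)^{-10t}\le2(2n)^{-8}$.
\end{proof}

\section{Semi-streaming algorithm}\label{sec:stream}
In one pass the final degrees are unknown. We therefore open a new block at a vertex each time
its degree doubles, and let the blocks of each level share a fixed budget.

\begin{theorem}\label{thm:stream}
There is a single-pass algorithm that uses $O(n\log^3n/\eps^2)$ words and whp returns a
$(1-6\eps)$-approximate DDS.
\end{theorem}
\begin{proof}
We build an accurate sample of $G$. The same is done in parallel for the reverse graph.

\paragraph{Algorithm description.}
Let $J=\lfloor\log_2n\rfloor+1$. Number the edges entering each vertex $1,2,\dots$ in order of
arrival. For $0\le j<J$, those numbered $2^j,\dots,2^{j+1}-1$ form the \emph{level-$j$ block}
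of that vertex. Let $N_j$ be the number of level-$j$ blocks opened so far. Each of them keeps
$k_j=\lceil JKn/N_j\rceil$ independent reservoirs of size one~\cite{Vit85}. That is, the $r$th
edge of the block overwrites each reservoir with probability $1/r$. When $N_j$ increases, the
older level-$j$ blocks drop their last reservoirs until they have the new number $k_j$.

\paragraph{Algorithm memory.}
Each level holds at most $N_jk_j\le JKn+n$ reservoirs at any time. Together with the counters
this is $O(J^2Kn)=O(n\log^3n/\eps^2)$ words.

\paragraph{Algorithm approximation.}
Which reservoirs are dropped depends only on the stream. The survivors are therefore
independent uniform draws from their blocks, and they define a block sample. At the end, $N_j$
vertices have in-degree at least $2^j$. By Lemma~\ref{lem:degree}, every level-$j$ block $B$
satisfies
\[
\frac{|B|^2}{k_j}\le\frac{4^jN_j}{JKn}\le\frac{(\rho^*)^2}{JK}.
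\]
A vertex has at most $J$ blocks, so Lemma~\ref{lem:block} applies. Lemma~\ref{lem:recover} then
produces the output.
\end{proof}

\section{Near-linear MPC algorithm}\label{sec:mpc}
We use the fact that $m\le n^2$ items can be sorted deterministically in $O(1)$ rounds with
$O(n)$ memory per machine and $O(m+n)$ memory in total~\cite{Goo99}.

\begin{theorem}\label{thm:mpc}
There is an $O(1)$-round MPC algorithm that whp returns a $(1-6\eps)$-approximate DDS. It uses
$\tO(n/\eps^2)$ memory per machine and $\tO(m+n/\eps^2)$ memory in total.
\end{theorem}
\begin{proof}
Sort the edges by head onto $\lceil m/n\rceil\le n$ machines. Each machine tells a coordinator
which heads it holds and how many edges it holds for each. The edges with a given head are
consecutive, so there are at most $2n$ such reports. The coordinator now knows every in-degree
and where the $r$th edge entering each vertex is stored. It makes the draws of \RankSample{}
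and fetches the drawn edges in two more rounds. After repeating this for the reverse graph, it
applies Lemma~\ref{lem:recover} locally. Correctness follows from Theorem~\ref{thm:main}.
\end{proof}

For fixed $\eps$ and graphs without isolated vertices, the total memory is $\tO(m)$.

\section{Sublinear-time algorithm}\label{sec:sub}
\subsection{A solver for weighted graphs}
The next lemma is the method of Chekuri, Quanrud and Torres~\cite{CQT22}. We include its proof
in the weighted form used above. It relies on two classical facts. Each blocking flow increases
the residual distance from source to sink~\cite{Din70}, and a blocking flow in a network with
$M$ arcs can be found in $O(M\log M)$ time and linear space~\cite{ST83}.

\begin{lemma}\label{lem:solver}
Consider an undirected graph with $M\le n^2$ edges, whose edge weights $w$ and vertex costs $c$
lie between $(n/\eps)^{-O(1)}$ and $(n/\eps)^{O(1)}$. Let $w(U)$ be the weight of the edges
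inside $U$. The maximum $\lambda^*$ of $w(U)/c(U)$ can be attained within a factor $1-\eps$ in
$\tO(M/\eps^2)$ time and $O(M)$ space.
\end{lemma}
\begin{proof}
Ignore isolated vertices. Let $\delta=\eps/2$, and choose $h=\tO(1/\eps)$ so that
$(1+\delta)^h$ exceeds the ratio of the total cost to the least cost. For a target $\lambda$,
form a network with an arc of capacity $w(f)$ from the source to each edge $f$, arcs of
infinite capacity from $f$ to its endpoints, and an arc of capacity $\lambda c(x)$ from each
vertex $x$ to the sink. After $O(h)$ blocking flows, the sink is at residual distance more than
$2h+1$ from the source. Let $U_i$ be the set of vertices at residual distance at most $2i$.

Suppose that $\lambda<\lambda^*$. Some source arc is unsaturated, since otherwise
$w(U)\le\lambda c(U)$ for all $U$. Hence $U_1\ne\emptyset$. For $i\le h$ the sink arcs of $U_i$
are saturated, and every edge sending flow to $U_i$ has both endpoints in $U_{i+1}$. Thus
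$w(U_{i+1})\ge\lambda c(U_i)$. By the choice of $h$, some $i\le h$ has
$c(U_{i+1})\le(1+\delta)c(U_i)$, and then $w(U_{i+1})/c(U_{i+1})\ge\lambda/(1+\delta)$.

Try the $\tO(1/\eps)$ powers of $1+\delta$ that cover the possible range of $\lambda^*$, and
keep the best set $U_i$ seen. One target lies in $[\lambda^*/(1+\delta),\lambda^*)$, so the
best ratio is at least $\lambda^*/(1+\delta)^2\ge(1-\eps)\lambda^*$.
\end{proof}

\subsection{Full sublinear-time algorithm}
\begin{theorem}\label{thm:sub}
There is an algorithm that whp returns a $(1-6\eps)$-approximate DDS using
$O(n\log^2n/\eps^2)$ queries and words of space, and $\tO(n/\eps^5)$ time.
\end{theorem}
\begin{proof}
Query all $2n$ degrees and sort them. Each draw of \RankSample, on $G$ or on its reverse, is
then one neighbor query at a random index. Apply Theorem~\ref{thm:main} and
Lemma~\ref{lem:recover}.
\end{proof}

\end{document}
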